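\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{deflem}[theorem]{Definition and Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{que}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{illust}[theorem]{Illustration}

\newcommand{\ca}{\mathfrak a}
\newcommand{\cb}{\mathfrak b}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Def}{\widetilde{\mathrm{Def}}}

\begin{document}
\title{Classification of Definable Sets in Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Grothendieck ring of a first order structure forgets the difference between definable sets that become isomorphic after adding a third set. In this paper we classify the definable sets themselves, up to definable bijection, in every module and every one-based group. A dimension and an Euler class form a complete invariant, and we determine its range. The proof applies to coset rings of arbitrary groups. Together with a theorem of Cohen, it also classifies the algebras $L^1(G)$ of locally compact abelian groups up to isomorphism.
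\end{abstract}
\maketitle

\section{Introduction}

The Grothendieck ring $K_0(M)$ of a structure $M$, introduced by Kraj\'i\v cek and Scanlon \cite{KS}, is obtained from the semiring $\Def(M)$ of definable sets modulo definable bijection. To compute the semiring is to classify the definable sets. This has been done for o-minimal fields \cite{vdD}, for $p$-adic fields \cite{Clu} and for Presburger groups \cite{CH}. Knowing the ring is not enough in general. For the complex field, Borisov \cite{Bor} found varieties with the same class that cannot be cut into isomorphic pieces.

For modules, Perera \cite{Per} computed the semiring of a vector space over an infinite division ring. Kuber \cite{Kub} computed the ring $K_0(M)$ for every module $M$ and deduced Prest's conjecture that it is nontrivial. Banerjee and Kuber \cite{BK} have since studied $K_1$. The classification of definable sets is named in \cite[\S3.5]{Kub} as the underlying aim, and to our knowledge it has remained open. Here too the ring loses information: the abelian groups $\mathbb Q$ and $\mathbb Z^{(\omega)}$ have the same Grothendieck ring but different semirings (illustration \ref{ex}).

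In this paper we solve the classification problem for all modules over all rings, and for all one-based groups. A definable set $X$ has an Euler class $\chi(X)\in K_0(M)$ and a dimension $\dim X$. The dimension is not a number. It records which $pp$-definable groups fit into finitely many copies of $X$. The main theorem (theorem \ref{main}, stated for modules as theorem \ref{modules}) says that
\[
X\cong Y\quad\Longleftrightarrow\quad \dim X=\dim Y\ \text{ and }\ \chi(X)=\chi(Y),
\]
and lists the pairs $(\dim X,\chi(X))$ that occur. There is no hypothesis on the ring or on the theory of the module. We do not assume Kuber's computation of $K_0(M)$, which is recovered along the way.

The theorem also decides when there is a definable injection from one set into another (theorem \ref{inj}). It shows that cancellation, the pigeonhole principle and the Schr\"oder--Bernstein property are equivalent for modules, and identifies the modules that have them (theorem \ref{php}). We further observe that the conjecture in \cite{Kub} on the units of $K_0(M)$ is false: every abelian group embeds in such a group of units.

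We work throughout with sets built from cosets and with piecewise affine bijections. These also govern a classical problem of harmonic analysis, which asks when two locally compact abelian groups have isomorphic group algebras. Isomorphisms of small norm force the groups to be isomorphic (\cite{Hel}, \cite{KW}), and Rudin \cite{Rud58} found all groups with the same algebra as the circle. Cohen \cite{Coh} reduced the general problem to the existence of a piecewise affine homeomorphism between the dual groups. Theorem \ref{L1} says exactly when one exists.

The main difficulty is that no induction on dimension is available. A $pp$-definable group can contain a copy of its own square, and it can have isomorphic subgroups of different finite indices. We replace induction by a general position argument (lemma \ref{absorb}), which places arbitrarily many disjoint copies of a small set inside a large one. This allows us to cancel everything except finitely many leading terms, and those are matched by a rational volume.

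Section \ref{prelim} introduces coset systems and relates them to definable sets. The two invariants are constructed in section \ref{inv}, and the main theorem is proved in section \ref{class}. Section \ref{appl} contains the applications and some questions that we leave open.

\section{Preliminaries}\label{prelim}

\subsection{Coset systems}

We first isolate the properties of $pp$-definable groups that are needed. Groups are not assumed to be abelian, and $|G:H|$ denotes the index.

\begin{definition}
A \textbf{coset system} is an essentially small category $\mathcal G$ whose objects are groups, possibly with additional structure, and whose morphisms are certain injective homomorphisms, called \textbf{embeddings}. The image of an embedding is an \textbf{admissible} subgroup. We require the following.
\begin{itemize}
\item The intersection of two admissible subgroups of an object is admissible.
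\item If $f:A\to G$ and $g:B\to G$ are embeddings with $f(A)\subseteq g(B)$, then $g^{-1}f$ is an embedding.
\end{itemize}
\end{definition}

By the second condition we may regard an admissible subgroup $H\leq G$ as an object. Its admissible subgroups are the admissible subgroups of $G$ that it contains. Isomorphisms between objects are always taken in $\mathcal G$.

\begin{examples}\label{systems}
Each of the following is a coset system.
\begin{enumerate}
\item For a module $M$: the subgroups of the powers $M^n$ defined by parameter-free $pp$-formulas, with the injective homomorphisms whose graphs are such subgroups.
\item For a group $M$ with any additional structure: the definable subgroups of the powers $M^n$, with the definable injective homomorphisms.
\item The locally compact abelian groups of size at most a fixed infinite cardinal, with the continuous open injective homomorphisms.
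\end{enumerate}
\end{examples}

Fix a coset system. Unless we say otherwise, a \textbf{coset} is a left coset $aH$ of an admissible subgroup of an object, and $H$ is its \textbf{group}. The intersection of two cosets in an object is empty or a coset. An \textbf{affine map} is a bijection $aH\to bH'$ of the form $ah\mapsto b\varphi(h)$, where $\varphi:H\to H'$ is an isomorphism. Affine maps are closed under inversion, composition and restriction to smaller cosets.

\begin{definition}
A subset of an object is \textbf{constructible} if it is a finite boolean combination of cosets. A \textbf{constructible set} is a formal disjoint union of finitely many such subsets. Two constructible sets are \textbf{piecewise isomorphic} if they have finite constructible partitions $\bigsqcup X_i$ and $\bigsqcup Y_i$ such that each $X_i$ is carried onto $Y_i$ by an affine map.
\end{definition}

We write $[X]$ for the piecewise isomorphism class of $X$. These classes form a commutative monoid $S=S(\mathcal G)$ under disjoint union. We write $x\leq y$ if $x+z=y$ for some $z\in S$. Thus $[X]\leq[Y]$ means that $X$ is piecewise isomorphic to a constructible subset of $Y$.

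\subsection{Blocks}

We shall use the following lemma repeatedly. Its subgroups need not be admissible. It applies to right cosets as well, since these are left cosets of conjugate subgroups.

\begin{lemma}[Neumann \cite{Neu}]\label{neumann}
In any group, a coset of a subgroup of finite index is not covered by finitely many cosets of subgroups of infinite index.
\end{lemma}

The next definition adapts the terminology of \cite{Kub}.

\begin{definition}
Let $C$ be a coset with group $G$. Let $B_1,\dots,B_m\subseteq C$, where $m\geq0$, be cosets whose groups have infinite index in $G$. We call
\[
X=C\setminus(B_1\cup\dots\cup B_m)
\]
a \textbf{block} with \textbf{hull} $C$, \textbf{group} $G$ and \textbf{holes} $B_1,\dots,B_m$.
\end{definition}

\begin{lemma}\label{blocks}
Every constructible set is a finite disjoint union of blocks. If $X$ is a block with hull $C$ and group $G$, then the following hold.
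\begin{enumerate}
\item For every $g\in G$ there is $x\in X$ with $xg\in X$. In particular $X\neq\emptyset$.
\item Every coset containing $X$ contains $C$.
\item If $L\leq G$ is admissible of finite index, then $X$ is a disjoint union of $|G:L|$ blocks with group $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
A constructible set is a finite disjoint union of sets $C\setminus\bigcup_i B_i$, where the $B_i\subseteq C$ are cosets. Let $L$ be the intersection of the group of $C$ with those groups of the $B_i$ that have finite index in it. Split $C$ into cosets of $L$. Each of them is either contained in some $B_i$ or meets $C\setminus\bigcup_iB_i$ in a block. This proves the first assertion.

By lemma \ref{neumann}, the holes $B_i$ of $X$ and the sets $B_ig^{-1}$ do not cover $C$. This gives (1). If $X\subseteq aH$, then (1) gives $G\subseteq X^{-1}X\subseteq H$, and (2) follows. For (3), intersect $X$ with the cosets of $L$ in $C$.
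\end{proof}

\subsection{Model theory of modules}

Definable means definable with parameters. The elements of $\Def(M)$ are the definable subsets of the powers of $M$, up to definable bijection. Its operations are disjoint union and cartesian product, and its ring completion is $K_0(M)$. We need two known results.

\begin{theorem}[\cite{Baur}; see {\cite[Chapter 2]{Pre}}]\label{baur}
If $M$ is a module, then every definable subset of $M^n$ is a finite boolean combination of cosets of subgroups defined by parameter-free $pp$-formulas.
\end{theorem}

\begin{theorem}[\cite{HP}]\label{hp}
If $M$ is a one-based stable group, then every definable subset of $M^n$ is a finite boolean combination of cosets of definable subgroups.
\end{theorem}

In these two cases let $\mathcal G_M$ be the system of example \ref{systems}(1) or \ref{systems}(2) respectively. The argument for the next proposition goes back to Cohen \cite{Coh}.

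\begin{pro}\label{dictionary}
Let $M$ be a nonzero module or a nontrivial one-based group. Then the additive monoid of $\Def(M)$ is $S(\mathcal G_M)$.
\end{pro}

\begin{proof}
By theorems \ref{baur} and \ref{hp}, the definable and the constructible subsets of $M^n$ coincide. Formal disjoint unions can be realized in a power of $M$, and affine maps are definable. It remains to show that a definable bijection $f$ is piecewise affine.

Partition the graph of $f$ into blocks. Let $Z$ be one of them, with hull $C$ and group $H$. If $(1,k)\in H$, then lemma \ref{blocks}(1) gives points $(x,y)$ and $(x,yk)$ of $Z$, so $k=1$. Likewise $(h,1)\in H$ implies $h=1$, because $f$ is injective. Hence $H$ is the graph of an isomorphism between its two projections. So $C$ is the graph of an affine map, which agrees with $f$ on the first projection of $Z$.
\end{proof}

\section{The Invariants}\label{inv}

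\subsection{Colour classes}

We return to an arbitrary coset system. From now on, subgroups of objects are understood to be admissible, except in applications of lemma \ref{neumann}.

\begin{definition}
Two objects are \textbf{commensurable} if they have isomorphic subgroups of finite index. Following \cite{Kub}, we call the equivalence classes \textbf{colour classes}. We write $G\preccurlyeq H$ if a subgroup of finite index in $G$ embeds in $H$. This induces a preorder on colour classes.
\end{definition}

Given finitely many objects in one colour class, taking intersections produces an object that embeds with finite index in all of them. The preorder $\preccurlyeq$ need not be antisymmetric, and it may have infinite descending chains.

\begin{definition}
An object $G$ is \textbf{rigid} if, whenever $H,H'\leq G$ are isomorphic and $|G:H|$ is finite, we have $|G:H'|=|G:H|$. Otherwise $G$ is \textbf{compressible}.
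\end{definition}

\begin{lemma}\label{rigid}
Rigidity depends only on the colour class. If $\ca$ is a rigid class and $\ca\preccurlyeq\cb\preccurlyeq\ca$, then $\cb=\ca$.
\end{lemma}

\begin{proof}
A subgroup of finite index in a rigid object is clearly rigid. Conversely, let $G_0\leq G$ be rigid of finite index. Let $\varphi:H\to H'$ be an isomorphism of subgroups of $G$, with $|G:H|$ finite. Then $L=G_0\cap\varphi^{-1}(G_0\cap H')$ has finite index in $H$, and $|G_0:L|=|G_0:\varphi L|$. Since $|H:L|=|H':\varphi L|$, we get $|G:H|=|G:H'|$.

For the second assertion take $G\in\ca$ and $H\in\cb$, with embeddings $f:G_0\to H$ and $g:H_0\to G$ of subgroups of finite index. The subgroup $L=f^{-1}(H_0)$ has finite index in $G$. By rigidity, so does $gf(L)$. Hence $f(L)$ has finite index in $H_0$, and $G$ and $H$ are commensurable.
\end{proof}

Let $K=K(\mathcal G)$ be the abelian group with a generator $\gen G$ for each isomorphism class of objects, and with the relations
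\begin{equation}\label{rel}
\gen G=|G:H|\,\gen H\qquad\text{for } H\leq G \text{ of finite index}.
\end{equation}
Each relation involves a single colour class, so $K=\bigoplus_\ca K_\ca$. For modules, the $K_\ca$ are the colour class groups of \cite[\S5.2]{Kub}. We write $\kappa_\ca$ for the components of $\kappa\in K$, and $\supp\kappa$ for the finite set of classes with $\kappa_\ca\neq0$. For a set $E$ of classes, put $K_E=\bigoplus_{\ca\in E}K_\ca$. Every element of $K_\ca$ has the form $n\gen L$ with $n\in\mathbb Z$ and $L\in\ca$.

\begin{deflem}\label{volume}
If $\ca$ is rigid, then there is an injective homomorphism $K_\ca\to\mathbb Q$ which is positive on every generator. We call an element of $K_\ca$ \textbf{positive} if it is $n\gen L$ for some $n>0$ and $L\in\ca$.
\end{deflem}

\begin{proof}
Fix $G\in\ca$. Given $H\in\ca$, choose $L\leq H$ of finite index and an embedding $f:L\to G$ with image of finite index. Put $v(H)=|H:L|/|G:fL|$. This number does not change when $L$ is replaced by a subgroup of finite index. By rigidity it does not depend on $f$. So $v$ is well defined, and it respects (\ref{rel}). It is injective on $K_\ca$ because every element is a multiple of a generator.
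\end{proof}

\subsection{The Euler class}

The indicator function of a constructible subset of an object is an integer combination of indicator functions of cosets. This combination is not unique, but the next lemma shows that it determines an element of $K$. Its proof sorts cosets into `bands', as in \cite[\S5.1]{Kub}.

\begin{lemma}\label{indep}
Let $C_1,\dots,C_r$ be cosets in an object, with groups $H_1,\dots,H_r$. If $\sum_in_i1_{C_i}=0$ with $n_i\in\mathbb Z$, then $\sum_in_i\gen{H_i}=0$.
\end{lemma}

\begin{proof}
Say that $i$ is below $j$ if $|H_i:H_i\cap H_j|$ is finite. This is a preorder on the indices, and we call its equivalence classes bands. For a band $\beta$ put
\[
f_\beta=\sum_{i\in\beta}n_i1_{C_i},\qquad L_\beta=\bigcap_{i\in\beta}H_i.
\]
The function $f_\beta$ is constant on each coset of $L_\beta$.

We claim that every $f_\beta$ vanishes. If not, choose $\beta$ maximal with $f_\beta\neq0$, and a coset $C$ of $L_\beta$ on which $f_\beta$ is nonzero. Suppose that $j$ lies in another band $\gamma$ with $f_\gamma\neq0$. By maximality, $L_\beta\cap H_j$ has infinite index in $L_\beta$. By lemma \ref{neumann}, some point of $C$ lies in none of these $C_j$. The sum $\sum_\gamma f_\gamma$ is nonzero at that point, a contradiction.

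Summing $f_\beta$ over the cosets of $L_\beta$ now gives $\sum_{i\in\beta}n_i|H_i:L_\beta|=0$. By (\ref{rel}), $\sum_{i\in\beta}n_i\gen{H_i}=0$ for each band.
\end{proof}

\begin{deflem}\label{euler}
If $1_X=\sum_in_i1_{a_iH_i}$, then the \textbf{Euler class} of $X$ is
\[
\chi(X)=\sum_in_i\gen{H_i}.
\]
Extended additively to formal disjoint unions, it defines a homomorphism $\chi:S\to K$.
\end{deflem}

\begin{proof}
By lemma \ref{indep}, $\chi$ is well defined and additive. Let $f$ be an affine map whose domain $C$ contains $X$. Multiplying by $1_C$, we may assume that every $a_iH_i$ lies in $C$. Then $1_{f(X)}=\sum_in_i1_{f(a_iH_i)}$, and the group of $f(a_iH_i)$ is isomorphic to $H_i$. Hence $\chi(f(X))=\chi(X)$.
\end{proof}

\subsection{Absorption}

A block need not contain any coset of a given subgroup of infinite index. For instance, a plane with two crossing lines removed contains no line. It does contain many lines once they are cut into pieces, and this holds in general.

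\begin{lemma}\label{absorb}
Let $X$ be a block with group $G$ and $m$ holes. Let $H\leq G$, and let $N$ be an integer with $m\leq N\leq|G:H|$. Then $(N-m)[H]\leq[X]$. In particular, if $|G:H|$ is infinite, then $n[H]\leq[X]$ for every $n$.
\end{lemma}

\begin{proof}
After a translation, $X=G\setminus\bigcup_{i=1}^mB_i$ with $B_i=b_iH_i$. We choose $g_1,\dots,g_N\in G$ in turn so that
\begin{enumerate}
\item[(a)] the cosets $g_1H,\dots,g_NH$ are distinct;
\item[(b)] for each $i$, the cosets $g_1^{-1}B_i,\dots,g_N^{-1}B_i$ are distinct.
\end{enumerate}
When $g_j$ is chosen, (b) excludes the sets $(b_iH_ib_i^{-1})g_k$ with $k<j$. These are finitely many right cosets of subgroups of infinite index. If $|G:H|$ is infinite, (a) excludes finitely many further cosets of infinite index. If $|G:H|$ is finite, some coset of $H$ has not yet been used. In both cases lemma \ref{neumann} provides $g_j$.

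Let $h\in H$. By (b), for each $i$ there is at most one $j$ with $g_jh\in B_i$. So $g_jh\in X$ for at least $N-m$ indices $j$. Let $j_r(h)$ be the $r$th smallest of them, and consider
\[
\{1,\dots,N-m\}\times H\to X,\qquad (r,h)\mapsto g_{j_r(h)}h.
\]
By (a), the image point determines $j_r(h)$, hence $h$, and hence $r$. So the map is injective. For each $r$ and $j$ it is a translation on the constructible set $\{h:j_r(h)=j\}$.
\end{proof}

\begin{lemma}\label{compress}
If $X$ is a block whose group $G$ is compressible, then $n[G]\leq[X]$ for every $n$. In particular $2[G]\leq[G]$.
\end{lemma}

\begin{proof}
There is an isomorphism $\varphi:H\to H'$ of subgroups of $G$ such that $p=|G:H|$ is finite and $q=|G:H'|$ differs from $p$. If $q$ is infinite, then $n[G]=np[H']\leq[X]$ by lemma \ref{absorb}.

Otherwise we may assume that $p<q<\infty$. For every $L\leq H$ of finite index we have $|G:\varphi L|=(q/p)|G:L|$. The domain $L_k$ of the iterate $\varphi^k$ has finite index $i_k$ in $G$, and so $|G:\varphi^kL_k|=(q/p)^ki_k$. Let $X$ have $m$ holes, and choose $k$ with $(q/p)^k\geq n+m$. Apply lemma \ref{absorb} to $\varphi^kL_k$ with $N=(n+m)i_k$. It gives
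\[
n[G]=ni_k[L_k]\leq(N-m)[\varphi^kL_k]\leq[X].\qedhere
\]
\end{proof}

\subsection{Dimension}

A \textbf{lower set} is a set of colour classes closed downwards under $\preccurlyeq$. We say that an object lies in a set of classes if its class does.

\begin{deflem}\label{dim}
The \textbf{dimension} $\dim x$ of $x\in S$ is the set of colour classes of the objects $H$ such that $[H]\leq nx$ for some $n$. If $x$ is represented by a disjoint union of blocks with groups $G_1,\dots,G_k$, then $\dim x$ is the lower set generated by the classes of the $G_i$. In particular,
\[
\dim(x+y)=\dim x\cup\dim y.
\]
\end{deflem}

\begin{proof}
Call the blocks $X_i$ and their hulls $C_i$. By lemma \ref{absorb}, each hole $B$ of $X_i$ satisfies $[B]\leq[X_i]$. So $[G_i]$ is at most a multiple of $[X_i]$. If $H\preccurlyeq G_i$, then $[H]$ is at most a multiple of $[G_i]$, and therefore of $x$.

Conversely, let $[H]\leq nx$. We can partition $H$ into blocks, each of which is carried by an affine map into a copy of some $X_i$. By lemma \ref{neumann}, the group of one of these blocks has finite index in $H$. Let $C$ be its hull and $f$ the corresponding affine map. The coset $f^{-1}(C_i)$ contains the block, so it contains $C$ by lemma \ref{blocks}(2). Hence $H\preccurlyeq G_i$.
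\end{proof}

\begin{pro}\label{stable}
For every $x\in S$ we have $\supp\chi(x)\subseteq\dim x$. If $E$ is a lower set, then $\chi$ identifies the group completion of $S_E=\{x\in S:\dim x\subseteq E\}$ with $K_E$. In particular, if $x,y\in S_E$ and $\chi(x)=\chi(y)$, then $x+c=y+c$ for some $c\in S_E$.
\end{pro}

\begin{proof}
Let $X$ be a block with hull $C$ and holes $B_1,\dots,B_m$. Put $B_I=C\cap\bigcap_{i\in I}B_i$ for $I\subseteq\{1,\dots,m\}$. Every finitely additive function $\mu$ from the constructible subsets of $C$ to an abelian group satisfies
\begin{equation}\label{incexc}
\mu(X)=\sum_I(-1)^{|I|}\mu(B_I).
\end{equation}
Each nonempty $B_I$ is a coset contained in $C$. Taking $\mu=\chi$ gives the first assertion.

Let $\Gamma$ be the group completion of $S_E$. The relations (\ref{rel}) hold in $S_E$, so $\gen G\mapsto[G]$ defines a homomorphism $K_E\to\Gamma$. It is surjective by (\ref{incexc}), and $\chi$ is a left inverse to it.
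\end{proof}

\section{The Classification}\label{class}

\subsection{Statement of the main theorem}

A member $\ca$ of a set $D$ of colour classes is \textbf{maximal} if $\ca\preccurlyeq\cb\in D$ implies $\cb\preccurlyeq\ca$. A finitely generated lower set is generated by finitely many of its maximal members.

\begin{definition}
For a finitely generated lower set $D$, let $\Top(D)$ be the set of its rigid maximal members. Put $D^-=D\setminus\Top(D)$.
\end{definition}

\begin{theorem}\label{main}
For every coset system, the map $x\mapsto(\dim x,\chi(x))$ is injective on $S$. Its image consists of the pairs $(D,\kappa)$ such that
\begin{enumerate}
\item $D$ is a finitely generated lower set of colour classes;
\item $\kappa\in K_D$;
\item $\kappa_\ca$ is positive for every $\ca\in\Top(D)$.
\end{enumerate}
Addition is given by $(D,\kappa)+(D',\kappa')=(D\cup D',\kappa+\kappa')$.
\end{theorem}

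The empty set corresponds to $(\emptyset,0)$. The proof takes up the next two subsections, and $D$ always denotes a finitely generated lower set.

\subsection{Cancellation}

We show that, among sets of dimension $D$, anything of dimension contained in $D^-$ can be cancelled.

\begin{lemma}\label{top}
If $\ca\in\Top(D)$ and $\ca\preccurlyeq\cb\in D$, then $\cb=\ca$. Consequently $\Top(D)$ is finite and $D^-$ is a lower set. If $G$ lies in $D$ and $H\leq G$ has infinite index, then $H$ lies in $D^-$.
\end{lemma}

\begin{proof}
The first assertion follows from maximality and lemma \ref{rigid}. It shows that $D^-$ is a lower set and that $\Top(D)$ is contained in every generating set of $D$.

Suppose that $H$ lies in $\Top(D)$. Then $G$ is commensurable with $H$ and is rigid. So a subgroup of finite index in $G$ is isomorphic to a subgroup of $H$. The latter has infinite index in $G$, contradicting rigidity.
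\end{proof}

\begin{lemma}\label{remove}
If $\dim x=D$ and $H$ lies in $D^-$, then $x=x'+[H]$ for some $x'$ with $\dim x'=D$.
\end{lemma}

\begin{proof}
It suffices to show that $2[H]\leq x$. Indeed, if $x=x''+2[H]$, then $x'=x''+[H]$ has the same dimension as $x$.

Decompose a representative of $x$ into blocks. By lemma \ref{dim}, one of these blocks, say $X$, has a group $G$ such that $H\preccurlyeq G$ and the class of $G$ is maximal in $D$. Embed a subgroup $H_0$ of finite index in $H$ into $G$. It is enough to show that $n[H_0]\leq[X]$ for all $n$.

If the image of $H_0$ has infinite index, this is lemma \ref{absorb}. Otherwise $G$ and $H$ have the same colour class. That class is maximal and is not in $\Top(D)$, so it is compressible. Then $n[H_0]\leq n[G]\leq[X]$ by lemma \ref{compress}.
\end{proof}

The first case of the next proof is the usual argument for properly infinite elements, as in \cite{Cun}. The second uses a common refinement, as in the theory of separative cancellation \cite{AGOP}.

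\begin{pro}\label{cancel}
Suppose that $\dim x=\dim y=D$ and $\dim c\subseteq D^-$. If $x+c=y+c$, then $x=y$.
\end{pro}

\begin{proof}
Decompose a representative of $c$ into blocks. Filling in their holes on both sides of the equation, we may assume that $c=\sum_i[G_i]$ with each $G_i$ in $D^-$. Adding some of the $[G_i]$ to $x$ or $y$ does not change the dimension. So we can cancel them one at a time, and we may assume that $c=[G]$.

\textbf{Case I: $G$ is compressible.} By lemma \ref{compress}, $[G]=2[G]+z$ for some $z$. Put $e=[G]+z$, so that $[G]+e=[G]$. By lemma \ref{remove} we have $[G]\leq x$ and $[G]\leq y$, and hence $x+e=x$ and $y+e=y$. Therefore
\[
x=x+[G]+z=y+[G]+z=y.
\]

\textbf{Case II: $G$ is rigid.} Since $G$ lies in $D^-$, its class is not maximal in $D$. So $\dim[G]$ contains no maximal member of $D$. The equation $x+[G]=y+[G]$ gives a constructible set with two partitions
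\[
X\sqcup Z=Y\sqcup Z',\qquad [X]=x,\quad[Y]=y,\quad[Z]=[Z']=[G].
\]
Put $u=[X\cap Y]$, $v=[X\cap Z']$, $w=[Y\cap Z]$ and $t=[Z\cap Z']$. Then
\[
x=u+v,\qquad y=u+w,\qquad v+t=[G]=w+t.
\]
We have $D=\dim u\cup\dim v$ and $\dim v\subseteq\dim[G]$. Thus $\dim u$ contains every maximal member of $D$, and so $\dim u=D$. Lemma \ref{remove} now gives $t\leq[G]\leq u$. Writing $u=u'+t$, we obtain
\[
x=u'+t+v=u'+t+w=y.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of theorem \ref{main}]
The formula for addition follows from \ref{euler} and \ref{dim}.

\textbf{The conditions are necessary.} Let $\dim x=D$. Conditions (1) and (2) follow from \ref{dim} and \ref{stable}. Decompose a representative of $x$ into blocks, and let $\ca\in\Top(D)$. By lemma \ref{top}, at least one block has its group in $\ca$. Choose an object $L_\ca$ that embeds with finite index in all such groups. After subdividing by lemma \ref{blocks}(3), we may assume that all these groups are isomorphic to $L_\ca$. Let $k_\ca\geq1$ be the number of blocks with group in $\ca$.

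By (\ref{incexc}) and lemma \ref{top}, the Euler class of a block with group $G$ in $D$ is congruent to $\gen G$ modulo $K_{D^-}$. Hence
\begin{equation}\label{lead}
\chi(x)_\ca=k_\ca\gen{L_\ca},
\end{equation}
which is positive.

\textbf{The invariant is complete.} Suppose that $\dim x=\dim y=D$ and $\chi(x)=\chi(y)$. Carry out the subdivision above for both $x$ and $y$, using the same objects $L_\ca$. By lemma \ref{volume}, $\gen{L_\ca}$ has infinite order. So (\ref{lead}) shows that the numbers $k_\ca$ are the same for $x$ and $y$. Put
\[
p=\sum_{\ca\in\Top(D)}k_\ca[L_\ca].
\]
Let $s$ be the class of the set needed to complete to their hulls those blocks of $x$ whose groups lie in $\Top(D)$. Let $s'$ be the class of the union of the other blocks of $x$. Define $r$ and $r'$ from $y$ in the same way. Then
\[
x+s=p+s',\qquad y+r=p+r',
\]
and $s,s',r,r'\in S_{D^-}$ by lemma \ref{top}.

Applying $\chi$ gives $\chi(s'+r)=\chi(r'+s)$. By proposition \ref{stable} for the lower set $D^-$, there is $c\in S_{D^-}$ with $s'+r+c=r'+s+c$. Therefore
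\[
x+(s+r+c)=p+s'+r+c=p+r'+s+c=y+(s+r+c).
\]
Proposition \ref{cancel} gives $x=y$.

\textbf{The conditions are sufficient.} Let $(D,\kappa)$ satisfy (1)--(3). For $\ca\in\Top(D)$ write $\kappa_\ca=k_\ca\gen{L_\ca}$ with $k_\ca>0$. Choose objects $G_1,\dots,G_l$ in $D^-$ whose classes, together with $\Top(D)$, generate $D$. Then
\[
x_0=\sum_{\ca\in\Top(D)}k_\ca[L_\ca]+\sum_{i=1}^l[G_i]
\]
has dimension $D$, and $\kappa-\chi(x_0)\in K_{D^-}$. Write this difference as $\sum_i\gen{H_i}-\sum_j\gen{H_j'}$, with all these objects in $D^-$. Add the $[H_i]$ to $x_0$, and then remove the $[H_j']$ one at a time by lemma \ref{remove}. The result has dimension $D$ and Euler class $\kappa$.
\end{proof}

\subsection{Computation of the Grothendieck semiring}

The systems $\mathcal G_M$ are closed under products. Since $|G\times L:H\times L|=|G:H|$, the rule $\gen G\gen H=\gen{G\times H}$ makes $K(\mathcal G_M)$ a ring. For lower sets $D$ and $D'$, let $DD'$ be the lower set generated by the classes of the products $G\times G'$, with $G$ in $D$ and $G'$ in $D'$.

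\begin{theorem}\label{modules}
Let $M$ be a nonzero module over any ring, or a nontrivial one-based group. Two definable sets are in definable bijection if and only if they have the same dimension and the same Euler class. The semiring $\Def(M)$ is isomorphic to the set of pairs described in theorem \ref{main}, with the operations
\[
(D,\kappa)+(D',\kappa')=(D\cup D',\kappa+\kappa'),\qquad
(D,\kappa)(D',\kappa')=(DD',\kappa\kappa').
\]
The Euler class identifies $K_0(M)$ with $K(\mathcal G_M)$.
\end{theorem}

\begin{proof}
The additive statements follow from proposition \ref{dictionary}, theorem \ref{main} and proposition \ref{stable}. A product of cosets is a coset, so $\chi$ is multiplicative. A product of blocks with groups $G$ and $G'$ is a block with group $G\times G'$, and products preserve $\preccurlyeq$. So lemma \ref{dim} gives the formula for the dimension of a product.
\end{proof}

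For modules, the last sentence of the theorem is the main result of \cite{Kub}.

\begin{illust}\label{ex}
In each of the following modules, every $pp$-definable group is isomorphic to a unique $M^d$, and $M^d\preccurlyeq M^e$ exactly when $d\leq e$. The dimension of a nonempty set may thus be read as an integer $d\geq0$. Finite sets are classified by their size, so we list the invariants with $d\geq1$. Put $t=\gen M$.
\begin{enumerate}
\item For the abelian group $\mathbb Q$, every class is rigid. The invariants are the pairs $(d,f)$, where $f\in\mathbb Z[t]$ has degree $d$ and positive leading coefficient. This is Perera's description \cite{Per}.
\item For the abelian group $M=\mathbb Z^{(\omega)}$, we again have $K_0(M)=\mathbb Z[t]$. But $2M\cong M$ has infinite index, so $M^d$ is compressible. The invariants are all the pairs $(d,f)$ with $f$ of degree at most $d$. For example, $M\setminus2M$ has invariant $(1,0)$.
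\item For $\mathbb Z_p$ as a module over itself, they are all the pairs $(d,f)$ with $f\in\mathbb Z[t]/((p-1)t)$ of degree at most $d$.
\item For the abelian group $\mathbb Z$, they are all the pairs $(d,n)$ with $n\in\mathbb Z$.
\end{enumerate}
\end{illust}

\section{Applications}\label{appl}

\subsection{Definable injections and counting principles}

Let $M$ be as in theorem \ref{modules}. The classification also determines the preorder on definable sets.

\begin{theorem}\label{inj}
Let $X$ and $Y$ be definable sets and put $\delta=\chi(Y)-\chi(X)$. There is a definable injection $X\to Y$ if and only if both of the following hold.
\begin{enumerate}
\item $\dim X\subseteq\dim Y$.
\item If $\ca$ is maximal in $\supp\delta$ and lies below no compressible member of $\dim Y$, then $\delta_\ca$ is positive.
\end{enumerate}
\end{theorem}

Given (1), a class $\ca$ as in (2) is rigid, since it belongs to $\dim Y$ and lies below itself.

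\begin{proof}
Suppose that $[Y]=[X]+z$. Then (1) holds and $\chi(z)=\delta$. Let $\ca$ be as in (2), and choose a maximal member $\cb\succcurlyeq\ca$ of $\dim z$. Then $\cb$ is rigid, so $\delta_\cb$ is positive by theorem \ref{main}. The maximality of $\ca$ and lemma \ref{rigid} give $\cb=\ca$.

Conversely, assume (1) and (2). Choose a finite set $P$ of compressible members of $\dim Y$ with two properties. First, every compressible maximal member of $\dim Y$ lies below a member of $P$. Second, every member of $\supp\delta$ that lies below a compressible member of $\dim Y$ lies below a member of $P$. Let $E$ be the lower set generated by $P\cup\supp\delta$.

By lemma \ref{top}, each member of $\Top(E)$ satisfies the hypothesis of (2). So there is $z$ with $\dim z=E$ and $\chi(z)=\delta$. If $\ca\in\Top(\dim Y)$, then $\chi(X)_\ca+\delta_\ca\neq0$, and hence $\ca\in\dim X\cup E$. It follows that $\dim X\cup E=\dim Y$. By theorem \ref{main}, $[X]+z=[Y]$.
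\end{proof}

An equality in $K_0(M)$ is witnessed, by definition, after adding some third set to both sides. We can now say which set will do.

\begin{cor}
Two definable sets $X$ and $Y$ have the same class in $K_0(M)$ if and only if there is a definable bijection between $X\sqcup(X\sqcup Y)$ and $Y\sqcup(X\sqcup Y)$.
\end{cor}

\begin{proof}
These two sets have the same dimension, and their Euler classes differ by $\chi(X)-\chi(Y)$.
\end{proof}

\begin{theorem}\label{php}
The following are equivalent.
\begin{enumerate}
\item Every object of $\mathcal G_M$ is rigid.
\item Definable sets with the same class in $K_0(M)$ are in definable bijection.
\item Every definable injection of a definable set into itself is surjective.
\item Definable sets that inject definably into each other are in definable bijection.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (1), every maximal member of $\dim X$ belongs to $\supp\chi(X)$. So $\chi(X)$ determines $\dim X$, and (2) follows. Under (2), an equation $x+z=x$ forces $z=0$, which is (3). Composing the two injections shows that (3) implies (4).

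Finally, let $G$ be compressible. By lemma \ref{compress}, $G$ and $G\sqcup\{*\}$ inject into each other. The trivial group is rigid, so a point has nonzero Euler class. Hence (4) fails.
\end{proof}

\subsection{Units in Grothendieck rings}

It is conjectured at the end of \cite{Kub} that $\pm1$ are the only units of $K_0(M)$ for a nonzero module $M$. The ring $K_0(\mathbb Z_5)=\mathbb Z[t]/(4t)$ computed there is already a counterexample, since $(1+2t)^2=1$. A construction of Bergman and Dicks gives many more.

A commutative monoid $A$ is \textbf{conical} if $a+b=0$ implies $a=b=0$. An \textbf{order unit} is an element $u$ such that every element is a summand of a multiple of $u$.

\begin{pro}
Let $A$ be a nonzero conical commutative monoid with an order unit. Then the monoid ring $\mathbb Z[A]$ is the Grothendieck ring of a module. In particular, every abelian group embeds in the group of units of the Grothendieck ring of some module.
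\end{pro}

\begin{proof}
By \cite{Berg} and \cite{BD}, there is a left and right hereditary $\mathbb Q$-algebra $R$ whose monoid of isomorphism classes of finitely generated projective left modules is $A$. Let $M=R_R$.

The solution set of a finite homogeneous linear system in $M$ is the kernel of a map between free left modules of finite rank. The image of this map is projective, so the kernel is finitely generated. Hence every $pp$-definable subgroup of $M^n$ is a finitely generated left submodule of $R^n$. Conversely, each such submodule is $pp$-definable, and it is projective. Applying this to graphs, we see that the embeddings of $\mathcal G_M$ are the injective homomorphisms of left modules. So the isomorphism classes of objects form the monoid $A$. The relations (\ref{rel}) are trivial, because the objects are $\mathbb Q$-vector spaces. Thus $K_0(M)\cong\mathbb Z[A]$.

Given an abelian group $B$, let $A$ be $B$ with a new neutral element adjoined. Then $A$ is conical with an order unit, and $\mathbb Z[A]\cong\mathbb Z\times\mathbb Z[B]$.
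\end{proof}

\subsection{Isomorphisms of group algebras}

We first make theorem \ref{main} explicit for the objects themselves, in any coset system. For an object $L$, let $d(L)\geq0$ be the greatest common divisor of the integers
\[
|G:H|-|G:H'|,
\]
where $G$ is any object and $H,H'\leq G$ are subgroups of finite index, both isomorphic to $L$. Congruence modulo $0$ means equality.

\begin{pro}\label{objects}
Two objects $G_1$ and $G_2$ are piecewise isomorphic if and only if at least one of the following holds.
\begin{enumerate}
\item Some object $L$ embeds in $G_1$ and $G_2$ with finite indices that are congruent modulo $d(L)$.
\item For $i=1,2$ there is $L_i\leq G_i$ of finite index such that $L_i$ embeds in $G_{3-i}$ and $d(L_i)$ divides $|G_i:L_i|$.
\end{enumerate}
\end{pro}

\begin{proof}
By theorem \ref{main}, $[G_1]=[G_2]$ if and only if $G_1\preccurlyeq G_2\preccurlyeq G_1$ and $\gen{G_1}=\gen{G_2}$. The relations (\ref{rel}) give $d(L)\gen L=0$, so either condition is sufficient.

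For the converse, note that an equation in $K_\ca$ follows from finitely many of the relations (\ref{rel}). Let $L$ be any object that embeds with finite index in all the objects occurring in the equation and in these relations. The index of $L$ in such an object is well defined modulo $d(L)$. These residues satisfy the relations, and hence the equation.

Now suppose that $[G_1]=[G_2]$. If $G_1$ and $G_2$ are commensurable, apply this observation to $\gen{G_1}=\gen{G_2}$ to obtain (1). If not, then $\gen{G_1}$ and $\gen{G_2}$ lie in different summands of $K$, so both vanish. Apply the observation to $\gen{G_i}=0$, choosing $L_i$ inside a subgroup of finite index in $G_i$ that embeds in $G_{3-i}$. This gives (2).
\end{proof}

Consider a map between locally compact abelian groups, and finite partitions of its domain into boolean combinations of open cosets. The map is piecewise affine \emph{in Cohen's sense} if, for some such partition, it agrees on each piece with a map $a+h\mapsto b+\varphi(h)$. Here $\varphi$ is a continuous homomorphism defined on an open subgroup.

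\begin{theorem}[Cohen \cite{Coh}; see {\cite[Chapter 4]{Rud62}}]\label{cohen}
Let $G_1$ and $G_2$ be locally compact abelian groups. The algebras $L^1(G_1)$ and $L^1(G_2)$ are isomorphic if and only if there is a homeomorphism $\alpha:\widehat G_2\to\widehat G_1$ such that $\alpha$ and $\alpha^{-1}$ are piecewise affine in Cohen's sense.
\end{theorem}

For a locally compact abelian group $Q$, let $e(Q)\geq0$ be the greatest common divisor of the integers $|F|-|F'|$. Here $F$ and $F'$ are finite subgroups of any locally compact abelian group $E$ such that $E/F\cong Q\cong E/F'$. All isomorphisms of groups in the next theorem are topological.

\begin{theorem}\label{L1}
Let $G_1$ and $G_2$ be locally compact abelian groups. The algebras $L^1(G_1)$ and $L^1(G_2)$ are isomorphic if and only if at least one of the following holds.
\begin{enumerate}
\item There are finite subgroups $F_i\leq G_i$ such that $G_1/F_1\cong G_2/F_2$ and $|F_1|\equiv|F_2|$ modulo $e(G_1/F_1)$.
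\item For $i=1,2$ there is a finite subgroup $F_i\leq G_i$ such that $e(G_i/F_i)$ divides $|F_i|$, and $G_i/F_i$ is isomorphic to a quotient of $G_{3-i}$ by a compact subgroup.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the system of example \ref{systems}(3), with a cardinal large enough to include both dual groups. Constructible subsets are open and closed. So a piecewise isomorphism $\widehat G_2\to\widehat G_1$ is a homeomorphism of the kind described in theorem \ref{cohen}.

Conversely, let $\alpha$ be such a homeomorphism, and refine its pieces to blocks. Let $X$ be one of them, with group $H$. By lemma \ref{blocks}(2), the corresponding homomorphism $\varphi$ is defined on all of $H$. It is injective on $H$, by lemma \ref{blocks}(1) and the injectivity of $\alpha$. It is open, because $X$ is a nonempty open set and $\alpha$ is open. So $\alpha$ is a piecewise isomorphism.

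It remains to dualize proposition \ref{objects}. The open subgroups of $\widehat G$ are the duals of the quotients $G/C$ with $C$ compact. Such a subgroup has finite index exactly when $C$ is finite, and the index is then $|C|$. In particular $d(\widehat Q)=e(Q)$.
\end{proof}

\begin{illust}
For the circle $\mathbb T$ we have $e(\mathbb T)=1$. So $L^1(\mathbb T\times F)\cong L^1(\mathbb T)$ for every finite abelian group $F$, as Rudin proved in \cite{Rud58}.

For the discrete Pr\"ufer group $P=\mathbb Z(p^\infty)$, the dual is $\mathbb Z_p$. The indices of two open subgroups isomorphic to $\mathbb Z_p$ in a compact abelian group have ratio a power of $p$. It follows that the colour class group is $\mathbb Z/(p-1)$, generated by $\gen{\mathbb Z_p}$. Hence, for finite abelian groups $F$ and $F'$,
\[
\ell^1(P\times F)\cong\ell^1(P\times F')\quad\Longleftrightarrow\quad|F|\equiv|F'|\pmod{p-1}.
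\]
This is the congruence in Serre's classification of compact $p$-adic manifolds \cite{Ser}.

The second alternative of the theorem cannot be omitted. The discrete groups $\mathbb Z\oplus\mathbb Q^{(\omega)}$ and $\mathbb Z^2\oplus\mathbb Q^{(\omega)}$ embed in each other. Each is isomorphic to a subgroup of index $2$ in itself, so both have Euler class $0$. They are not commensurable, as one sees by factoring out the divisible parts. Their duals are therefore compact connected groups with isomorphic group algebras, although no quotients of them by finite subgroups are isomorphic.
\end{illust}

\subsection{Remarks and questions}

Kuber asks in \cite[\S6.5]{Kub} for an abstract setting for his computation, and for other structures to which it applies. Coset systems give one such setting, in which the semiring can be computed as well as the ring. They need neither commutativity nor closure under products. The only substantial fact about groups that we used is lemma \ref{neumann}.

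Our results concern subsets of powers of $M$. They do not cover arbitrary imaginary sorts, where quotients by finite groups have fixed loci that cannot be moved by translations.

\begin{que}
What is the classification of the interpretable sets of a module up to definable bijection?
\end{que}

Among stable groups, the method stops at the one-based ones. We have not been able to settle even the analogue of Prest's conjecture for a nonabelian free group $F$.

There is certainly no nontrivial \emph{strong} Euler characteristic on $F^{\mathrm{eq}}$, that is, none which is multiplicative for maps whose fibres have constant characteristic. To see this, let $a$ and $b$ be distinct members of a basis. The centralizer of each is infinite cyclic and is the disjoint union of two definable copies of itself, so it has characteristic $0$. The centralizer of $b$ acts freely on the conjugacy class $a^F$, and the centralizer of $a$ acts freely on $a^F\setminus\{a\}$. Both sets would therefore have characteristic $0$, giving $1=0$. This argument says nothing about $K_0(F)$ itself.

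\begin{que}
Is the Grothendieck ring of a nonabelian free group nontrivial?
\end{que}

\end{document}
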